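# On the validity of the wave kinetic equation under strong forcing and dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wave forecasting models add forcing and dissipation to a collision integral computed for conservative waves. A recent formal derivation concluded that this procedure fails when the dissipation/forcing $\mu$ is as strong as the nonlinearity $\epsilon$, because the collision integral then acquires time-dependent exponential factors. We prove that these factors are absent. We consider exact solutions of the two-dimensional Zakharov equation with a wavenumber cut-off, random phases and amplitudes, and growth or decay rates of either sign. For $\mu=\epsilon$, the spectrum equals the linear spectrum plus the classical collision term, which has size $\epsilon$, up to an error $\epsilon^{2-\vartheta}$ for any $\vartheta>0$. This holds for any fixed number of forcing times, and for all times if every mode is damped. Throughout the range $\epsilon\le\mu\le1$, we also justify the collision term with memory that has been proposed for damped waves. No closure assumption is used.

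## I. Introduction

The wave kinetic equation (WKE) describes how resonant quartets redistribute wave action in a weakly nonlinear random sea [1]. Operational models supplement it with source terms for wind input and dissipation and leave the collision integral unchanged [2]. Whether this is consistent with the dynamics depends on how these processes interfere with the interactions.

Maestrini, Noto, Dematteis and Onorato [3] studied this question for the Zakharov equation, with nonlinearity $\epsilon$ (the squared steepness) and linear dissipation/forcing $\mu\gamma_k$. For $\mu\sim\epsilon^2$ their formal expansion gives the usual balance equation. For $\mu\sim\epsilon$ it gives a modified collision integral that depends explicitly on time. More recently, Ransome, Alberello, Proment and Stuhlmeier [4] used a cumulant closure to extend the generalized kinetic equation [5] to damped waves. In their equation the damping enters a memory kernel. Neither derivation estimates the neglected terms.

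Rigorous derivations have mainly concerned the nonlinear Schrödinger equation [6], for which Deng and Hani reached arbitrary multiples of the kinetic time in the conservative case [7]. For gravity waves on a one-dimensional surface, long-time existence of random solutions is proved in [8]. With positive damping and additive noise, truncated expansions and the discrete-turbulence limit of the Schrödinger equation are treated in [9].

The closest rigorous work is that of Grande and Hani [10], on exact solutions of the same damped and driven Schrödinger equation. When $\mu\gg\epsilon^2$, their theorem gives the linear spectrum with an error $O(\epsilon^2/\mu)$, which is the size of the collision term in question. For boxes of side $L\ge t$ it also requires $t\ll1/\epsilon$.

In this paper we determine the collision term for exact solutions of the Zakharov equation in the whole range $\epsilon\le\mu\le1$. The memory term of [4] is correct, and for $\mu\ll1$ it reduces to the classical collision integral. The modified integral of [3] is not correct.

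The main difficulty is that a plain energy estimate loses a factor $\exp(C\epsilon t\sup|u|^2)$, and the maximum of a random field $u$ grows with $L$. We overcome it by combining dispersion with concentration of measure. That combination was used, in a different form, for linear waves in a random potential [11] and for the Benjamin–Ono equation [12].

## II. The Zakharov equation with dissipation/forcing and random data

We work on a periodic square $\mathbb T$ of side $L$, and $\Lambda=(2\pi/L)^2$ is the area of a cell of the Fourier lattice. We write $X_j=X_{k_j}$ and $\Delta X=X_1+X_2-X_3-X_4$. The equation is

$$
i\frac{da_1}{dt}=(\omega_1-i\mu\gamma_1)a_1+\epsilon\Lambda\sum_{k_3+k_4-k_2=k_1}T_{1234}\,a_2^*a_3a_4 , \tag{2.1}
$$

where $\omega_k=\sqrt{g|k|\tanh(|k|h)}$ and $0<h\le\infty$. This is the equation of [3], with amplitudes rescaled so that $\mathbb E|a_k|^2$ is the spectral density. We make three assumptions.

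**(H1)** The kernel is real, satisfies $T_{1234}=T_{2134}=T_{1243}=T_{3412}$, and vanishes unless all four wavevectors lie in a compact set $K\subset\mathbb R^2\setminus\{0\}$. It is Hölder continuous with exponent $\alpha\in(0,1]$, and for some finite complex measure $m$,

$$
T_{1234}=\int e^{i(-k_2\cdot y_2+k_3\cdot y_3+k_4\cdot y_4)}\,m(dy).
$$

**(H2)** The rate $\gamma$ is real and smooth. The initial spectrum $n_{\rm in}\ge0$ is smooth and supported in $K$.

**(H3)** The data are $a_k(0)=\sqrt{n_{\rm in}(k)}\,\eta_k$, with $\eta_k=\Psi(\xi_k)$. The $\xi_k$ are independent standard complex Gaussians and $\Psi$ is Lipschitz. The law of $\eta_k$ is rotation invariant, with $\mathbb E|\eta_k|^2=1$.

Assumption (H3) includes Gaussian data, as well as fixed amplitudes with uniform random phases.

Assumption (H1) allows conical singularities. Suppose a term is singular only at $p=0$, where $p$ is $k_1-k_3$, $k_1-k_4$ or $k_1+k_2$, and its derivatives of order $j$ in $p$ are $O(|p|^{1-j})$. Its part on $|p|\sim2^{-i}$ then corresponds to a measure of mass $O(2^{-i})$. This is the type of singularity of the deep-water kernel [13] after a smooth cut-off. The finite-depth kernel is discontinuous at the trivial resonances [14] and must be smoothed there.

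Only modes in $K$ are excited, and the nonlinear term conserves $\sum|a_k|^2$. Solutions therefore exist for all times.

In physical space we put $u=\Lambda^{1/2}\sum a_ke^{ik\cdot x}$, and functions of $k$ act as Fourier multipliers. The nonlinear term is $\epsilon N(u)$, where $N(u)=N(u,u,u)$ and

$$
N(u,v,z)(x)=\int u^*(x+y_2)\,v(x+y_3)\,z(x+y_4)\,m(dy). \tag{2.2}
$$

Thus $N$ obeys Hölder's inequality. The norms $\|\cdot\|_p$ refer to the normalized measure $L^{-2}dx$, so that $\|u\|_2^2=\Lambda\sum|a_k|^2$. Norms on a square, $\|\cdot\|_{L^2(\square)}$, refer to $dx$.

## III. The kinetic equation with strong dissipation/forcing

Let $n^L(k,t)=\mathbb E|a_{k'}(t)|^2$, where $k'$ is the lattice point nearest to $k$. The linear spectrum and the renormalized frequency are

$$
n^0(t)=e^{-2\mu\gamma t}n_{\rm in},\qquad \Omega_1(t)=\omega_1+2\epsilon\int T_{1212}\,n_2^0(t)\,dk_2 .
$$

Put $\Gamma=\gamma_1+\gamma_2+\gamma_3+\gamma_4$ and $\mathcal F[n]=(n_1+n_2)n_3n_4-n_1n_2(n_3+n_4)$. The classical collision integral and the memory term of [4] are

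$$
\mathcal C[n]=4\pi\int T_{1234}^2\,\mathcal F[n]\,\delta(\Delta\omega)\,\delta(\Delta k)\,dk_{234}, \tag{3.1}
$$

$$
\mathcal M(s)=4\int dk_{234}\,T_{1234}^2\,\delta(\Delta k)\int_0^s\cos\Big(\int_{s'}^s\Delta\Omega\Big)e^{-\mu\Gamma(s-s')}\mathcal F[n^0(s')]\,ds' . \tag{3.2}
$$

In (3.1), $\pi\delta(\Delta\omega)$ means $\int_0^\infty\cos(r\Delta\omega)\,dr$, with the $r$ integral taken last. It converges in $L^2(dk_1)$ by (3.12) below.

**Theorem.** *Assume (H1)–(H3), fix $\vartheta>0$ and $\tau_*\ge1$, and put $\nu=\max(\epsilon,\mu)$. There are $\kappa,\epsilon_0>0$ such that the following holds for $\epsilon<\epsilon_0$ and*

$$
\epsilon^{-3/\alpha}\le L\le\exp(\epsilon^{-\kappa}).
$$

*Suppose that either*

*(a) $\gamma$ has arbitrary sign, $0\le\mu\le1$ and $0\le t\le\tau_*/\nu$; or*

*(b) $\gamma>0$ on $K$, $\epsilon\le\mu\le1$ and $0\le t<\infty$.*

*Then*

$$
\Big\|n^L(t)-n^0(t)-\epsilon^2\int_0^te^{-2\mu\gamma(t-s)}\mathcal M(s)\,ds\Big\|_{L^1(dk)}\le\frac{\epsilon^{3-\vartheta}}{\nu}, \tag{3.3}
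$$

$$
\Big\|n^L(t)-n^0(t)-\epsilon^2\int_0^te^{-2\mu\gamma(t-s)}\,\mathcal C[n^0(s)]\,ds\Big\|_{L^1(dk)}\le\epsilon^{2-\vartheta}. \tag{3.4}
$$

The approximation in (3.4) is the solution, to first order in the collision term, of the standard balance equation

$$
\partial_tn=-2\mu\gamma n+\epsilon^2\mathcal C[n].
$$

At times $t\sim1/\nu$ the collision term contributes an amount of order $\epsilon^2/\nu$. Relative to it, the errors in (3.3) and (3.4) are $\epsilon^{1-\vartheta}$ and $\nu\epsilon^{-\vartheta}$.

We treat the two cases together. Let $\chi$ be a smooth cut-off, equal to 1 on $K$ and supported in a small neighbourhood of $K$.

- In case (a), set $t_*=\tau_*/\nu$ and $\lambda(t)=1$.
- In case (b), take $\gamma\ge\gamma_0>0$ on the support of $\chi$, and set $t_*=2\log(1/\epsilon)/(\gamma_0\mu)$ and $\lambda(t)=e^{-\gamma_0\mu t}$.

Until the end of Sec. III C, all times lie in $[0,t_*]$. With $\gamma_-=\max_K(-\gamma)_+$, both cases give

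$$
\nu t_*\lesssim\log(1/\epsilon),\qquad \mu\gamma_-t_*+\epsilon\int_0^{t_*}\lambda^2dt\lesssim1,\qquad n^0\lesssim\lambda^2 . \tag{3.5}
$$

We put $\ell=\epsilon^{-\kappa}$ and $\beta=\epsilon\sqrt{t_*}$. Constants do not depend on $\epsilon,\mu,L$ or $\kappa$, although $\epsilon_0$ depends on $\kappa$. The notation $X\prec Y$ means $|X|\le\ell^CY$. For example, $\epsilon t_*\prec1$, $\beta^2\prec\epsilon$ and $\beta^4\prec\epsilon^3t_*$.

It suffices to bound the left sides of (3.3) and (3.4) by $\prec\epsilon^3t_*$ and $\prec\epsilon^2$, and then take $\kappa$ small.

### A. Small-$\epsilon$ expansion

#### Order $\epsilon^0$

We include the mean frequency shift $\sigma_1(t)=2\Lambda\sum_2T_{1212}n_2^0(t)$ in the linear evolution:

$$
\mathcal D=\partial_t+i\omega+i\epsilon\sigma+\mu\gamma,\qquad S(t,s)=\exp\Big[-(i\omega+\mu\gamma)(t-s)-i\epsilon\int_s^t\sigma\Big].
$$

Equation (2.1) becomes $\mathcal Du=-i\epsilon(N(u)-\sigma u)$. The leading term is $u^{(0)}=S(t,0)u(0)$, and its spectrum is $n^0$.

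#### Order $\epsilon^1$

The next two terms vanish at $t=0$ and solve

$$
\mathcal Du^{(1)}=-i\epsilon\big(N(u^{(0)})-\sigma u^{(0)}\big),\qquad \mathcal Du^{(2)}=\mathcal Lu^{(1)},\qquad \mathcal L=-i\epsilon\big(N'(u^{(0)})-\sigma\big). \tag{3.6}
$$

Primes on $N$, and on $Q_s$ below, denote real differentials.

Fix $t$ and a real function $\phi$ on the lattice with $|\phi|\le1$. Put $\phi_s=\phi\,e^{-2\mu\gamma(t-s)}$. Equation (2.1) gives the exact identity

$$
\Lambda\sum_k\phi_k\big(\mathbb E|a_k(t)|^2-n_k^0(t)\big)=\epsilon\int_0^t\mathbb E\,Q_s(u(s))\,ds, \tag{3.7}
$$

where

$$
Q_s(u)=2\Lambda^2\,{\rm Im}\sum_{\Delta k=0}\phi_{s,1}T_{1234}\,a_1^*a_2^*a_3a_4=\frac{2}{L^2}\,{\rm Im}\int(\phi_su)^*N(u)\,dx .
$$

Contracting any $a^*$ with any $a$ in this sum leaves a real expression. Hence

$$
\sum_kn_k^0\,\partial_{a_k}\partial_{a_k^*}Q_s=0. \tag{3.8}
$$

In particular $\mathbb E_GQ_s(u^{(0)})=0$, where $\mathbb E_G$ is the average for Gaussian $\eta$.

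#### Order $\epsilon^2$

We replace one factor of $Q_s$ by $a^{(1)}$ and use $\mathbb E[a^{(0)}(s)a^{(0)*}(s')]=S(s,s')n^0(s')$ for $s'\le s$. By (3.8), pairings inside $Q_s$ cancel. When the first factor is replaced, the two remaining pairings give

$$
2i\epsilon\Lambda T_{1234}\int_0^s(S_1^*S_2^*S_3S_4)(s,s')\,(n_2^0n_3^0n_4^0)(s')\,ds' .
$$

The other three factors give the same expression with $n_1^0n_3^0n_4^0$, $-n_1^0n_2^0n_4^0$ and $-n_1^0n_2^0n_3^0$. Therefore

$$
\mathbb E_G\,Q_s'(u^{(0)})u^{(1)}=\epsilon\Lambda\sum_k\phi_{s,k}\,\mathcal M^L_k(s), \tag{3.9}
$$

where $\mathcal M^L$ is (3.2) with all wavevector integrals, including the one in $\Omega$, replaced by lattice sums.

#### Higher orders

The following estimate replaces the closure assumption. It is proved in Appendices A–D.

**Proposition.** *Uniformly in $t\le t_*$ and $|\phi|\le1$,*

$$
\epsilon\int_0^t\Big(\mathbb E\,Q_s(u)-\mathbb E_G\,Q_s'(u^{(0)})u^{(1)}\Big)ds\prec\epsilon^3t_* .
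$$

We insert this in (3.7) and take $\phi_k$ to be the sign of the error at $k$. This gives

$$
\Lambda\sum_k\Big|\mathbb E|a_k(t)|^2-n_k^0(t)-\epsilon^2\int_0^te^{-2\mu\gamma_k(t-s)}\mathcal M_k^L(s)\,ds\Big|\prec\epsilon^3t_* . \tag{3.10}
$$

### B. The large-box limit

Across one lattice cell, the integrand of (3.2) varies by $\prec t_*/L+L^{-\alpha}$. The sum $\sigma$ differs from the corresponding integral by $\prec L^{-\alpha}$, and it enters the phase multiplied by at most $\epsilon t_*\prec1$. After the two time integrations, replacing sums by integrals costs

$$
\prec\epsilon^2t_*^2\,(t_*/L+L^{-\alpha})\prec\epsilon^5t_*^3\prec\epsilon^3t_* .
$$

The variation of $n^0$ across a cell is $\prec1/L\le\epsilon^3$. Thus (3.10) implies (3.3) for $t\le t_*$.

### C. The limit of short memory

Let $\mathcal A$ be the algebra of Fourier transforms of finite measures on $\mathbb R^2$, normed by total variation. By (H1) and (3.5), $\|\sigma(t)\|_{\mathcal A}\lesssim\lambda^2$, and likewise for the continuum frequency shift. The function $\chi e^{-\mu\gamma t}$ is bounded in $H^2$, hence in $\mathcal A$. So for $s\le t$,

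$$
\|\chi\,e^{i\omega(t-s)}S(t,s)\|_{\mathcal A}+\|n^0(t)\|_{\mathcal A}\lesssim1. \tag{3.11}
$$

The time derivatives of these amplitudes have norm $O(\nu)$.

For $f_j\in\mathcal A$ and $r\ge0$ we have

$$
\Big\|\int T_{1234}^2\,e^{ir\Delta\omega}\prod_{j=1}^4f_j(k_j)\,\delta(\Delta k)\,dk_{234}\Big\|_{L^2(dk_1)}\lesssim(1+r)^{-2}\prod_j\|f_j\|_{\mathcal A}. \tag{3.12}
$$

To see this, represent $T^2$ by the measure $m*m$ and apply Plancherel's identity. One obtains the $L^2$ norm of a product of three translated free waves. Two are bounded in $L^\infty$ by the dispersive estimate (A1), and the third in $L^2$.

Now put $r=s-s'$ in (3.2). Each of its four terms is the real part of an expression of the form (3.12). Its amplitudes $f_j$ differ by $O(\nu r)$ in $\mathcal A$ from their values at $r=0$. Therefore

$$
\|\mathcal M(s)-\mathcal C[n^0(s)]\|_{L^2(dk)}\lesssim\int_0^s\frac{\nu r\,dr}{(1+r)^2}+\int_s^\infty\frac{dr}{(1+r)^2}\lesssim\nu\log(2+s)+\frac1{1+s}.
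$$

Both functions are supported in $K$, so the same bound holds in $L^1$. Its integral over $[0,t_*]$ is $\prec1$. This proves (3.4) for $t\le t_*$.

It remains to treat $t>t_*$ in case (b). The total action is then $O(e^{-2\gamma_0\mu t})=O(\epsilon^4)$, for both $n^L$ and $n^0$. Moreover,

$$
\|\mathcal M(s)\|_{L^1}\lesssim\mu^{-1}e^{-4\gamma_0\mu s},\qquad \|\mathcal C[n^0(s)]\|_{L^1}\lesssim\|n^0(s)\|_{\mathcal A}^3\lesssim e^{-4\gamma_0\mu s}.
$$

Both collision contributions are thus $O(\epsilon^2\mu^{-2}e^{-2\gamma_0\mu t})=O(\epsilon^4)$. This completes the proof of the theorem. ∎

### D. The dissipation/forcing acting on the nonlinear time scale $\mu=\epsilon$

With $\tau=\epsilon t$, estimate (3.4) reads

$$
n^L=e^{-2\gamma\tau}n_{\rm in}+\epsilon\int_0^\tau e^{-2\gamma(\tau-\tau')}\,\mathcal C[e^{-2\gamma\tau'}n_{\rm in}]\,d\tau'+O(\epsilon^{2-\vartheta}). \tag{3.13}
$$

In the final equation of [3], the term of $\mathcal F$ that does not contain $n_j$ is multiplied by $e^{-2p_j\tau}$, where $p_j=2\gamma_j-\Gamma$. (We restore the signs of the four terms, which appear in the earlier formulae of [3] but not in the last one.)

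For constant $\gamma\ne0$, the corrections of order $\epsilon$ given by (3.13) and by [3] are, respectively,

$$
\epsilon\,e^{-2\gamma\tau}\,\frac{1-e^{-4\gamma\tau}}{4\gamma}\,\mathcal C[n_{\rm in}]\qquad\text{and}\qquad\epsilon\,e^{-2\gamma\tau}\,\tau\,\mathcal C[n_{\rm in}].
$$

Whenever $\mathcal C[n_{\rm in}]\neq0$ and $\tau>0$, their difference is much larger than the error in (3.13). The modified equation is therefore ruled out.

The discrepancy can be located. With $x=\Delta\Omega$ and $c=\epsilon p_j$, the second-order calculation of [3] produces the kernel

$$
\frac{x\sin xt}{x^2+c^2}+\frac{c\,(e^{ct}-\cos xt)}{x^2+c^2}.
$$

The integrals of the two terms over $x$ are $\pi e^{-|c|t}$ and $\pi(e^{ct}-e^{-|c|t})$. Their sum is $\pi e^{ct}$ for either sign of $c$. In [3] the second term is dropped because of its prefactor $c$, and the first is assigned the value $\pi e^{-ct}$. The ratio of that value to the correct one is exactly $e^{-2p_j\tau}$.

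## IV. Discussion and conclusions

For the Zakharov equation with a cut-off, linear source terms can be added to an unchanged collision integral even when they act as fast as the nonlinearity. The reason is visible in (3.12). In two dimensions, the correlations that drive the transfer decay on the time scale of the wave period once they are summed over quartets. Forcing and dissipation with $\mu\ll1$ barely change the amplitudes during that time.

When $\mu$ is of order one, this separation is lost and (3.4) no longer resolves the collision term. Estimate (3.3) still does, and it confirms the memory kernel of [4] for directional spectra. The simulations in [4] are unidirectional and lie outside our assumptions.

The theorem has three limitations.

- It concerns the Zakharov equation with a cut-off, rather than the Euler equations.
- The box may be larger than any power of $1/\epsilon$, but it is not sent to infinity at fixed $\epsilon$.
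- The collision term is a small correction on the time intervals covered. For $\mu\sim\epsilon^2$ we obtain only the initial stage $t\le\tau_*/\epsilon$. Under sustained forcing, we do not reach the stage at which the transfer saturates the growth.

For purely damped waves with $\mu\ge\epsilon$, the description covers the entire evolution.

## Appendix A

This appendix bounds the averages that arise from the expansion.

The Hessian of $\omega$ has eigenvalues $\omega'/|k|>0$ and $\omega''<0$. The second sign is clear in deep water. In finite depth, with $g=h=1$, it follows from

$$
4\omega^3\omega''=-(\tanh k-k\,{\rm sech}^2k)^2-4k^2\tanh^2k\;{\rm sech}^2k .
$$

Stationary phase, together with integration by parts for $|x|\gg1+|t|$, therefore gives

$$
\Big|\int\chi\,e^{ik\cdot x-i\omega t}\,dk\Big|\lesssim\frac1{1+|t|}\Big(1+\frac{|x|}{1+|t|}\Big)^{-3}. \tag{A1}
$$

The same holds with $\chi^2$ in place of $\chi$. By Poisson summation it also holds for the lattice sum $\Lambda\sum_k$ when $|t|\le L$, with $|x|$ the distance on $\mathbb T$.

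Each polynomial that we average is a finite sum of trees, with one overall factor $\Lambda$. A vertex carries $\epsilon\Lambda T$, conserves wavevectors, and has a time integrated over part of $[0,t_*]$. Internal lines carry propagators, and leaves carry $a^{(0)}$ or its conjugate. A squared norm corresponds to two trees joined at their roots. A line that carries the function $\phi$ is called *marked*.

For Gaussian data, Wick's theorem joins the leaves in pairs. The result is a connected graph with four lines at each vertex, as in the molecules of [7].

Tadpoles, meaning lines from a vertex to itself, cancel in every expression that we use. At the vertices in (3.6) they are removed by the subtraction of $\sigma$. At a vertex coming from $Q_s$ or its differentials they cancel by (3.8). The only other vertex that occurs, $N''(u^{(0)})(u^{(1)},u^{(1)})$, has a single leaf.

**Lemma 1.** *A connected graph without tadpoles, with $J\in\{2,3,4\}$ vertices and at most two marked lines, is $\prec\beta^2$, $\epsilon^3t_*$ and $\beta^4$, respectively. For data satisfying (H3), the average of a tree with at most four vertices differs from its Gaussian average by $\prec L^{-2}$.*

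*Proof.* We write each $T$ through the measure $m$ and each conservation law as an integral over a position $x_v\in\mathbb T$. At fixed times and fixed $y$'s, the graph is a constant times

$$
\epsilon^J\int_{\mathbb T^{J-1}}\prod_{e=(v,v')}G_e(x_v-x_{v'})\,dx_2\cdots dx_J,\qquad x_1=0 .
$$

Here $G_e$ is a translate of $\Lambda\sum\chi f_e\,e^{ik\cdot x\mp i\omega t_e}$, the amplitude $f_e$ is bounded, and $t_e=t_v-t_{v'}$. Every line satisfies $\int|G_e|^2dx\lesssim1$. An unmarked line has $\|f_e\|_{\mathcal A}\lesssim1$ by (3.11), so (A1) gives $|G_e|\lesssim(1+|t_e|)^{-1}$.

We claim that two unmarked lines $e,e'$ can be deleted so that the remaining $2J-2$ lines form two spanning trees. If $J\ge3$, the lines $e,e'$ can be taken to join different pairs of vertices.

The theorem of Tutte and Nash-Williams [15] states that two line-disjoint spanning trees exist if every partition of the vertices into $q$ classes is crossed by at least $2(q-1)$ lines. If every cut of the graph has at least four lines, each partition is crossed by at least $2q$ lines, so any two lines may be deleted. This covers the following graphs:

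- $J=2$, with four parallel lines;
- $J=3$, where every pair of vertices is joined twice;
- $J=4$, when no pair is joined more than twice.

In each of them a suitable unmarked pair exists. In the only remaining graph, $J=4$ and two disjoint triple bonds are connected by two single lines. There we delete an unmarked line from each triple bond. Each tree then takes one remaining line from each of these bonds, and one of the single lines. This proves the claim.

We bound $G_e$ and $G_{e'}$ pointwise and apply the Cauchy–Schwarz inequality to the two trees. The position integral is $\lesssim(1+|t_e|)^{-1}(1+|t_{e'}|)^{-1}$. Integration over the times gives $O(\epsilon^2t_*)$ for $J=2$, and $O(\epsilon^Jt_*^{J-2}\log^2(2+t_*))$ for $J=3,4$.

For general data, we expand the average of the $2J+2$ leaves in cumulants, counting a factor $\sigma$ as a vertex with two leaves already paired. By independence and rotation invariance, each block has even size and a single wavevector. The pairings give the Gaussian average. Every other partition has at most $J$ blocks, so it contributes $O((\epsilon t_*)^J\Lambda^{J+1}\Lambda^{-J})\prec L^{-2}$. ∎

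Since $L^{-2}\le\epsilon^6$, the non-Gaussian corrections are negligible throughout. In particular,

$$
\mathbb E\|u^{(1)}\|_2^2\prec\beta^2,\qquad \mathbb E\|u^{(2)}\|_2^2\prec\beta^4. \tag{A2}
$$

## Appendix B

This appendix gives uniform bounds on $u^{(0)}$ and $u^{(1)}$. We call an event *negligible* if its probability is $O(e^{-c\ell^2})$. Since $\log L\le\ell$, a union of $L^C$ negligible events is negligible.

The vector $\eta=(\eta_k)_{k\in K}$ is a Lipschitz image of a Gaussian vector, so it inherits two standard inequalities [16]. For a real Lipschitz function $H$,

$$
\mathbb P\big(|H(\eta)-{\rm median}\,H|>s\,{\rm Lip}\,H\big)\le2e^{-cs^2}. \tag{B1}
$$

For a polynomial $H$ with values in a Euclidean space, and $p\ge2$,

$$
\|H-\mathbb EH\|_{L^p(\mathbb P)}\lesssim\sqrt p\,\big\||\nabla H|\big\|_{L^p(\mathbb P)}, \tag{B2}
$$

where $|\cdot|$ is the Hilbert–Schmidt norm. The constants do not depend on the dimensions. By (B1), the event $|\eta|>L^2$ is negligible.

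Let $X(t,x)$ be one of our translation-covariant fields that has mean zero and is a polynomial of degree at most three in $\eta$. Three applications of (B2) give

$$
\|X\|_{L^p(\mathbb P)}\lesssim p^{3/2}\sum_{j=1}^3|\mathbb E\nabla^jX|\lesssim p^{3/2}\big(\mathbb E_G|X|^2\big)^{1/2}.
$$

For the second step, note that $\nabla^jX$ has degree at most two, so its average equals the Gaussian one. These Gaussian averages are, up to constants, the Hermite coefficients of $X$.

We take $p=\ell^2$ and apply Markov's inequality on a grid in $(t,x)$ of spacing $L^{-C}$. On $|\eta|\le L^2$ the derivatives of $X$ are bounded by a power of $L$, so the grid controls the supremum. Outside a negligible event we obtain

$$
\sup_t\|u^{(0)}\|_\infty\lesssim\ell^3,\qquad \sup_t\|u^{(1)}\|_\infty\prec\beta . \tag{B3}
$$

We also need to know that large values of $u^{(0)}$ are sparse. Define

$$
[f]_b=\sup_\square\|f\|_{L^2(\square)},
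$$

where $\square$ runs over all translates of a square of side $b$. Put $b_1=\ell^3$ and

$$
v=\big(|u^{(0)}|-C_1\lambda\sqrt{\log\ell}\,\big)_+ .
$$

The value $u^{(0)}(t,x)$ has mean zero and Lipschitz constant $O(\lambda)$ in $\eta$. By (B1), a large constant $C_1$ gives $\mathbb E\|v\|^2_{L^2(\square)}\le1$ on squares of side $b_1$. The function $\|v\|_{L^2(\square)}$ has Lipschitz constant $O(1)$ in $\eta$. Applying (B1) on a grid of times and squares shows that, outside a negligible event,

$$
\sup_t\,[v(t)]_{b_1}\lesssim\ell . \tag{B4}
$$

Let $\mathcal E_0$ be the set of $\eta$ for which $|\eta|\le L^2$, (B3) and (B4) hold. Both $\mathcal E_0$ and the law of $\eta$ are invariant under the translations $\eta_k\mapsto e^{ik\cdot y}\eta_k$.

## Appendix C

This appendix controls the exact solution. We start from a smoothing estimate. If $2\le b\le L$, $|I|\le b$, and $f$ has spectrum in $K$, then any function $p(t,x)$ satisfies

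$$
\int_I\|p(t)\,e^{-i\omega t}f\|_2^2\,dt\lesssim\log b\;\sup_{t\in I}[p(t)]_b^2\;\|f\|_2^2 . \tag{C1}
$$

To prove it, compose the map $f\mapsto p\,e^{-i\omega t}\chi f$ with its adjoint. The resulting operator has the kernel $p(t)e^{-i\omega(t-t')}\chi^2p^*(t')$ in time. We split $\mathbb T$ into squares of side comparable to $b$. By (A1), the block between the squares with indices $i,j$ has norm

$$
\lesssim(1+|t-t'|)^{-1}(1+|i-j|)^{-3}\,[p(t)]_b\,[p(t')]_b .
$$

Schur's test, first in $i,j$ and then in $t,t'$, gives (C1).

From now on $b=\epsilon^{-1/4}$. Let $\ell^3\le R\le\epsilon^{-1/20}$. We call a field *admissible* on $[0,t]$ if it equals $u^{(0)}+w$, where $u^{(0)}$ comes from some $\eta\in\mathcal E_0$, $w$ has spectrum in $K$, and $[w(s)]_b\le R$ for $s\le t$. Since $w=\chi w$ and the kernel of $\chi$ decays rapidly, $\|w\|_\infty\lesssim[w]_b$. Admissible fields are therefore $O(R)$ pointwise.

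For two admissible fields $p,q$, put

$$
Vz=N(z,p,p)+N(q,z,p)+N(q,q,z),
$$

so that $N(p)-N(q)=V(p-q)$.

**Lemma 2.** *There is $C_0\ge1$, independent of $R$ and $\kappa$, such that every solution with spectrum in $K$ of*

$$
i\partial_sz=(\omega-i\mu\gamma)z+\epsilon Vz \tag{C2}
$$

*satisfies $\|z(s)\|_2\le\ell^{C_0}\|z(s')\|_2$ for $0\le s'\le s\le t$.*

*Proof.* If $\mu>\epsilon^{1/2}$, then $\epsilon R^2t_*\lesssim1$ and Gronwall's inequality suffices. So let $\mu\le\epsilon^{1/2}$, and consider an interval $I$ of length at most $b$ starting at $s_0$. Duhamel's formula gives

$$
\|z(s)-e^{-i\omega(s-s_0)}z(s_0)\|_2\lesssim(\mu+\epsilon R^2)\,b\,\|z(s_0)\|_2\lesssim\epsilon^{1/4}\|z(s_0)\|_2 .
$$

An admissible field obeys $|p|\le C_1\lambda\sqrt{\log\ell}+v+|w|$. We apply (C1) to $v$ on $O(b/b_1)$ subintervals of length at most $b_1$, and to $w$ on the whole of $I$. This gives

$$
\int_I\|pz\|_2^2\,ds\lesssim\Big(b\lambda(s_0)^2\log\ell+\frac b{b_1}\ell^2\log b_1+R^2\log b+bR^2\epsilon^{1/2}\Big)\|z(s_0)\|_2^2 .
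$$

The last three terms in the bracket are $O(b\ell^{-1/2})$. The same bound holds for every translate of $p$ or $q$.

By (2.2) and the Cauchy–Schwarz inequality, $L^{-2}|\int z^*Vz\,dx|$ is bounded by an integral, against $|m|$, of terms $\|\tilde pz\|_2^2$ in which $\tilde p$ is such a translate. The energy identity for (C2) then gives, on $I$,

$$
\|z(s)\|_2^2\le\Big[1+Cb\big(\mu\gamma_-+\epsilon\lambda(s_0)^2\log\ell+\epsilon\ell^{-1/2}\big)\Big]\|z(s_0)\|_2^2 .
$$

By (3.5), the product of these factors over consecutive intervals is at most $\exp(C\log\ell)$. ∎

We now fix $R=\ell^{C_0+3}$, which is allowed for small $\kappa$. For the exact solution $u$ we write

$$
w=u-u^{(0)},\qquad \rho=w-u^{(1)},\qquad \zeta=\rho-u^{(2)} .
$$

**Lemma 3.** *There is an event $\mathcal E\subset\mathcal E_0$, with negligible complement, on which $\|u\|_\infty+\|\rho\|_\infty\prec1$ for all $t\le t_*$. Moreover,*

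$$
\sup_{t\le t_*}\mathbb E\,\mathbf 1_{\mathcal E}\big(\|\rho(t)\|_2^2+\|\zeta(t)\|_2^2\big)\prec\beta^4 .
$$

*Proof.* Let $\mathcal E(t)$ be the set of $\eta\in\mathcal E_0$ such that $[w(s)]_b\le R$ for all $s\le t$. This set is translation invariant, and $\mathcal E(0)=\mathcal E_0$.

*Step 1: $w$ is small on average.* Take $p=u$ and $q=u^{(0)}$ in the definition of $V$. Then $\rho$ solves (C2) with zero data and source $\epsilon(V-\sigma)u^{(1)}$. On $\mathcal E(t)$, Lemma 2 and (B3) give

$$
\|w(s)\|_2\prec\beta\qquad(s\le t). \tag{C3}
$$

By translation invariance, every square of side $b$ satisfies

$$
\mathbb E\,\mathbf 1_{\mathcal E(t)}\|w(t)\|^2_{L^2(\square)}\prec b^2\beta^2\prec\epsilon^{1/2}.
$$

For small $\kappa$ and $\epsilon$, the left side is less than $1/4$.

*Step 2: $w$ is concentrated.* The difference of two solutions with data $\eta,\eta'\in\mathcal E(t)$ solves (C2). By Lemma 2, the function $\eta\mapsto\|w(t)\|_{L^2(\square)}$ is Lipschitz on $\mathcal E(t)$, with constant $O(\ell^{C_0})$. We extend it to all $\eta$ with the same constant.

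If $\mathbb P(\mathcal E(t))\ge3/4$, Step 1 shows that the extension has median at most 1. We apply (B1) to the squares of a grid covering $\mathbb T$. On $\mathcal E(t)$, outside a negligible event, we find $[w(t)]_b\le C\ell^{C_0+1}\le R/2$.

*Step 3: continuation.* On $\mathcal E_0$, the action balance and $|\eta|\le L^2$ give $[\partial_tw]_b\lesssim L^6$. So $[w]_b$ stays below $R$ for a further time $L^{-7}$. Hence $\mathcal E(t)\setminus\mathcal E(t+L^{-7})$ is negligible, with uniform constants, as long as $\mathbb P(\mathcal E(t))\ge3/4$. Induction over at most $L^8$ steps shows that $\mathcal E=\mathcal E(t_*)$ has negligible complement. The pointwise bounds follow from admissibility and (B3).

*Step 4: the remainder.* The field $\zeta$ solves (C2), with $V$ as in Step 1, zero data, and source

$$
\epsilon(V-\sigma)u^{(2)}+\epsilon\big(V-N'(u^{(0)})\big)u^{(1)} .
$$

On $\mathcal E$, the second term has norm $\prec\epsilon\|w\|_2\|u^{(1)}\|_\infty\prec\epsilon\beta^2$, by (C3). Lemma 2 gives

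$$
\|\zeta(t)\|_2\prec\beta^2+\epsilon\int_0^t\|u^{(2)}\|_2\,ds .
$$

Together with (A2), this proves the bound for $\zeta$ and for $\rho=u^{(2)}+\zeta$. ∎

## Appendix D

This appendix proves the Proposition. Lemma 3 bounds $\zeta$ only by $\beta^2$, which is the size of the collision term itself. We gain the missing factors by moving the propagator twice onto the other side of the scalar product $(f,z)=L^{-2}\,{\rm Re}\int f^*z\,dx$. Adjoints for this product are denoted by $\dagger$.

All differentials are evaluated at $u^{(0)}(s)$. Define $Y_1$ and $Y_2$ by

$$
(Y_1,z)=\epsilon Q_s'z,\qquad (Y_2,z)=\epsilon Q_s''(u^{(1)},z),
$$

and put

$$
Z_1(s)=\int_s^tS(s',s)^\dagger Y_1(s')\,ds',\qquad Z_2(s)=\int_s^tS(s',s)^\dagger\big(Y_2+\mathcal L^\dagger Z_1\big)(s')\,ds' .
$$

The squared norms of $Z_1$ and $Z_2$ give graphs with two and four vertices and at most two marked lines. Lemma 1 yields

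$$
\mathbb E\|Z_1\|_2^2\prec\beta^2,\qquad \mathbb E\|Z_2\|_2^2\prec\beta^4 . \tag{D1}
$$

The field $Z_1$ is cubic in $\eta$. By the argument for (B3), we may remove a negligible event from $\mathcal E$ and assume

$$
\|\phi_su^{(0)}\|_\infty\prec1,\qquad \|\phi_su^{(1)}\|_\infty+\|Z_1\|_\infty\prec\beta . \tag{D2}
$$

Every quantity below is bounded by $L^C(1+|\eta|)^C$. By the Cauchy–Schwarz inequality, inserting or removing $\mathbf 1_{\mathcal E}$ changes its average by less than any power of $\epsilon$. We estimate remainders on $\mathcal E$ and average polynomials over the whole probability space.

**Expansion of $Q_s$.** Insert $u=u^{(0)}+u^{(1)}+\rho$ into the quartic form. When $\phi_s$ acts on $\rho$ we use its boundedness on $L^2$, and otherwise we use (D2). Hölder's inequality gives three bounds:

- terms with at least two factors $\rho$ are $\prec\|\rho\|_2^2$;
- terms with one factor $\rho$ and at least two factors $u^{(1)}$ are $\prec\beta^2\|\rho\|_2$;
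- the term with four factors $u^{(1)}$ is $\prec\beta^4$.

By Lemma 3, all of these have mean $\prec\beta^4$. Writing $\rho=u^{(2)}+\zeta$ in the other terms, we obtain

$$
\epsilon\int_0^t\mathbb E\,Q_s(u)\,ds=\epsilon\int_0^t\mathbb E\big[Q_s(u^{(0)})+Q_s'u^{(1)}+P_3+P_4\big]ds+\mathbb E\int_0^t(Y_1+Y_2,\zeta)\,ds+O(\ell^C\beta^4), \tag{D3}
$$

where

$$
P_3=Q_s'u^{(2)}+\tfrac12Q_s''(u^{(1)},u^{(1)}),\qquad P_4=Q_s''(u^{(1)},u^{(2)})+\tfrac16Q_s'''(u^{(1)},u^{(1)},u^{(1)}).
$$

The terms $P_3$ and $P_4$ give graphs with three and four vertices. By Lemma 1 they contribute $\prec\epsilon^3t_*+\beta^4$. In the first two terms we may replace $\mathbb E$ by $\mathbb E_G$, and $\mathbb E_GQ_s(u^{(0)})=0$.

**The terms linear in $\zeta$.** We have $\zeta(s')=\int_0^{s'}S(s',s)F(s)\,ds$, where

$$
F=\mathcal L\rho-i\epsilon\big[\tfrac12N''(w,w)+N(w)\big].
$$

We split this source as

$$
F=\mathcal L\zeta+P+F_1,\qquad P=\mathcal Lu^{(2)}-\tfrac{i\epsilon}2N''(u^{(1)},u^{(1)}).
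$$

On $\mathcal E$, Hölder's inequality gives

$$
\|F\|_2\prec\epsilon\big(\beta^2+\|\rho\|_2\big),\qquad \|F_1\|_1\prec\epsilon\big(\beta^3+\beta\|\rho\|_2+\|\rho\|_2^2\big). \tag{D4}
$$

Exchanging the order of the time integrations twice gives the exact identity

$$
\int_0^t(Y_1+Y_2,\zeta)\,ds=\int_0^t\big[(Z_1,P)+(Z_1,F_1)+(Z_2,F)\big]\,ds .
$$

The first term on the right gives graphs with four vertices, so its mean is $\prec\beta^4$ by Lemma 1. By (D2), (D4) and Lemma 3, the second has mean $\prec t_*\cdot\beta\cdot\epsilon\beta^3\prec\beta^4$. By (D1), (D4) and the Cauchy–Schwarz inequality, the third has mean $\prec t_*\cdot\beta^2\cdot\epsilon\beta^2\prec\beta^4$.

Since $\beta^4\prec\epsilon^3t_*$, all the error terms in (D3) are $\prec\epsilon^3t_*$. This proves the Proposition. ∎
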